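\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\fm}{f_{\max}}
\newcommand{\mis}{\operatorname{mis}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Sharp counts of maximal sum-free sets beyond binary and ternary spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hassler and Treglown [Electronic Journal of Combinatorics, 2022] found asymptotic formulae for the number of maximal sum-free subsets of $\Z_2^k$ and $\Z_3^k$, and asked about $\Z_p^k$ for larger primes. We answer their question for every prime $p\equiv 8\pmod 9$. We also give asymptotic formulae for all abelian groups whose order is an odd multiple of $3$, and for all those whose order $n$ is a multiple of $6$ and which have $o(n)$ involutions. The proofs rest on a new general upper bound. This bound shows in addition that the cyclic group of prime order $p$ has $6^{p/18+o(p)}$ maximal sum-free sets, which solves a problem of Balogh, Liu, Sharifzadeh and Treglown.
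\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is an abelian group of finite order $n$. A \emph{Schur triple} is a solution of $x+y=z$, where $x=y$ is allowed. A set $A\subseteq G$ with no Schur triple is \emph{sum-free}, and it is a \emph{maximal sum-free set} if no larger subset of $G$ containing it is sum-free. We write $\mu(G)$ for the greatest size of a sum-free subset of $G$, and $\fm(G)$ for the number of maximal sum-free subsets.

In the integers the corresponding counting problem, due to Cameron and Erd\H{o}s, was settled by Balogh, Liu, Sharifzadeh and Treglown~\cite{BLST,BLST2}. For groups, Green and Ruzsa~\cite{GR} completed the determination of $\mu(G)$ begun in~\cite{DY}, and showed that there are $2^{\mu(G)+o(n)}$ sum-free sets in all. Maximal ones are much rarer: $\fm(G)\le 3^{\mu(G)/3+o(n)}$ by~\cite{BLST2}. Liu and Sharifzadeh~\cite{LS} showed that this is tight if $9\mid n$ and $n$ has no prime factor congruent to $2$ modulo $3$. They also proved that $\fm(G)\le 2^{(1/2-c)\mu(G)}$, for a small constant $c>0$, in large groups of even order with few involutions. Balogh, Garcia, Liu and Yang~\cite{BGLY} extended this to all large groups of even order other than $\Z_2^k$, and found groups in which $\fm(G)$ lies between $2^{\mu(G)/2}$ and $3^{\mu(G)/3}$ and is exponentially far from both.

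To our knowledge, the only asymptotic formulae are those of Hassler and Treglown~\cite{HT}:
\begin{equation}\label{eq:HT}
\fm(\Z_2^k)=\left(\binom{n-1}{2}+o(1)\right)2^{n/4},\qquad
\fm(\Z_3^k)=\left(\frac{(n-3)(n-1)}{3}+o(1)\right)3^{n/9}.
\end{equation}
Our first theorem extends the ternary formula to all groups of order divisible by $3$, except those in which a positive proportion of the elements are involutions. For a prime $p$, put
\[
a_p:=|\{x\in G: px=0\}|\qquad\text{and}\qquad b_p:=|\{x\in pG: px=0\}|.
\]

\begin{theorem}\label{thm:three}
Let $G$ be an abelian group of order $n$, where $3\mid n$.
\begin{enumerate}[label=(\alph*)]
\item If $n$ is odd and $9\mid n$, then
\[\fm(G)=\big((b_3-1)(a_3-1)+(a_3-b_3)(a_3/3-1)+o(1)\big)\,3^{n/9}.\]
\item If $n$ is odd, $9\nmid n$ and $5\mid n$, then
\[\fm(G)=(a_5-1+o(1))\,6^{n/15}.\]
\item If $n$ is odd, $9\nmid n$ and $5\nmid n$, then
\[\fm(G)=\left(\frac{n+3}{3\sqrt2}+o(1)\right)2^{n/6}.\]
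\item If $n$ is even and $a_2=o(n)$, then
\[\fm(G)=(1+o(1))(a_3-1)\big(b_2-1+(a_2-b_2)(2/3)^{a_2/4}\big)\,6^{n/12}.\]
\end{enumerate}
\end{theorem}

Taking $a_3=n$ and $b_3=1$ in (a) recovers the second formula in~\eqref{eq:HT}. All cyclic groups of order divisible by $3$ are covered; for instance, $\fm(\Z_n)=(2+o(1))6^{n/12}$ when $12\mid n$.

Hassler and Treglown~\cite[Section 6.1]{HT} asked for the asymptotics of $\fm(\Z_p^k)$ for primes $p\ge5$, and returned to the problem in~\cite{HT2}. We solve it for infinitely many primes.

\begin{theorem}\label{thm:eight}
Fix a prime $p\equiv 8\pmod 9$. If $G$ is an abelian group whose order $n$ has smallest prime factor $p$, then
\[
\fm(G)=\left(\frac{(a_p-1)n}{3p}+o(1)\right)6^{(p+1)n/(18p)}.
\]
In particular this holds for $G=\Z_p^k$, with $a_p=n$.
\end{theorem}

For groups of prime order, it was shown in~\cite[Proposition 5.4]{BLST2} that
\[6^{p/18-o(p)}\le\fm(\Z_p)\le3^{p/9+o(p)},\]
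and closing this gap was posed there as a problem. Our last theorem shows that the lower bound is the truth.

\begin{theorem}\label{thm:general}
Let $G$ be an abelian group of order $n$ with $a_2=o(n)$, and let $p$ be the smallest prime factor of $n$. Then
\[\fm(G)\le 6^{(1+1/p)n/18+o(n)}.\]
If $p\to\infty$, then $\fm(G)=6^{n/18+o(n)}$. In particular, $\fm(\Z_p)=6^{p/18+o(p)}$.
\end{theorem}

As in~\cite{BLST,BLST2,HT,LS}, we use containers to pass to maximal independent sets in a link graph on a sum-free set $B$. The proofs of~\eqref{eq:HT} then invoke a classification of large sum-free sets. We avoid the need for one by observing that $x$ and $-x$ have closely related neighbourhoods in a link graph. This leads to a bound of Moon--Moser type in which a pair $\{x,-x\}\subseteq B$ counts for less than two unrelated elements. The bound depends on $|B|+|B\cup(-B)|/2$, and Kneser's theorem controls exactly this quantity.

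Section~\ref{sec:useful} contains the standard tools. The graph inequality is proved in Section~\ref{sec:paired}. We deduce Theorem~\ref{thm:general} in Section~\ref{sec:general}, and Theorems~\ref{thm:three} and~\ref{thm:eight} in Section~\ref{sec:sharp}. Section~\ref{sec:conc} discusses what remains open, and corrects one lower bound stated in~\cite{HT}.

\section{Useful results}\label{sec:useful}

From now on, asymptotic notation refers to a sequence of groups with $a_2=o(n)$. For groups of odd order this just means $n\to\infty$. We set
\[
M:=\lceil (n/a_2)^{1/10}\rceil\qquad\text{and}\qquad\theta:=6^{1/9},
\]
so that $M\to\infty$ and $a_2M^9=o(n)$.

\subsection{Containers and removal}
We use the following results of Green and Ruzsa, and of Green.

\begin{lemma}[{\cite[Proposition 2.1]{GR}}]\label{lem:containers}
There is a family of $2^{o(n)}$ subsets of $G$, each with $o(n^2)$ Schur triples, such that every sum-free subset of $G$ lies in one of them.
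\end{lemma}

\begin{lemma}[{\cite[Theorem 1.5]{Green}}]\label{lem:removal}
A subset of $G$ with $o(n^2)$ Schur triples can be made sum-free by deleting $o(n)$ elements.
\end{lemma}

\subsection{Structural results for sum-free sets}
Kneser's theorem states that non-empty sets $X,Y\subseteq G$ satisfy $|X+Y|\ge|X|+|Y|-|H|$, where $H$ is the stabiliser of $X+Y$. Vosper's theorem implies that if $q$ is prime, $X\subseteq\Z_q$, $|X|\ge2$ and $|X-X|\le 2|X|-1\le q-2$, then $X$ is an arithmetic progression. See~\cite[Chapter 5]{TV} for both. For $B\subseteq G$ define
\[\nu(B):=|B|+\tfrac12|B\cup(-B)|.\]
Call $B$ \emph{$q$-periodic} if it is a union of cosets of a subgroup of index $q$. The next lemma is a variant of the classical use of Kneser's theorem for sum-free sets~\cite{DY}.

\begin{lemma}\label{lem:kneser}
For every non-empty sum-free $B\subseteq G$ there is a divisor $q\ge2$ of $n$ such that $\nu(B)\le(1+1/q)n/2$ and $B$ lies in a $q$-periodic sum-free set.
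\end{lemma}

\begin{proof}
Let $H$ be the stabiliser of $B-B$, and let $q$ be its index. Since $B-B$ is disjoint from $B\cup(-B)$, Kneser's theorem gives $n\ge 2\nu(B)-n/q$. The set $B+H$ has difference set $B-B$ and is disjoint from it, so it is sum-free. In particular $H\neq G$.
\end{proof}

\subsection{Maximal independent sets in graphs}
Graphs may have loops, and an independent set contains no looped vertex. Let $\mis(\Gamma)$ be the number of maximal independent sets of $\Gamma$. Deleting a vertex, or putting a loop on it, never increases this number. We write $N(v)$ and $N[v]$ for open and closed neighbourhoods, and $N[J]:=\bigcup_{v\in J}N[v]$. The theorem of Moon and Moser~\cite{MM} says that every $m$-vertex graph satisfies
\begin{equation}\label{eq:MM}
\mis(\Gamma)\le3^{m/3}.
\end{equation}
We also need a special case of a stability theorem of Kahn and Park.

\begin{lemma}[{\cite[Theorem 1.4]{KP}}]\label{lem:KP}
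There is $c>0$ such that, if $\Gamma$ is a triangle-free $m$-vertex graph in which every induced matching covers fewer than $3m/4$ vertices, then $\mis(\Gamma)\le2^{(1/2-c)m}$.
\end{lemma}

The next bound is in the spirit of~\cite[Lemma 3.5]{LS}.

\begin{lemma}\label{lem:edges}
Let $d\ge4$. If $\Gamma$ is a loopless graph with $m$ vertices, $e$ edges and maximum degree at most $d$, then $\mis(\Gamma)\le2^{0.57m-0.16e/d}$.
\end{lemma}

\begin{proof}
Use induction on $m$, and let $v$ have maximum degree $j$. If $j\le2$, then the exponent is at least $0.53m$ and~\eqref{eq:MM} applies. Otherwise use $\mis(\Gamma)\le\mis(\Gamma-v)+\mis(\Gamma-N[v])$. The two deletions remove $j$ and at most $j^2$ edges. They therefore lower the exponent by at least $0.45$ and $1.92$ if $j=3$, and by at least $0.41$ and $2.21$ if $j\ge4$. Both $2^{-0.45}+2^{-1.92}$ and $2^{-0.41}+2^{-2.21}$ are less than $1$.
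\end{proof}

Large degrees can be removed by the method of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{lem:KW}
Let $\Gamma$ have at most $n$ vertices. There is a family of $2^{o(n)}$ pairs $(J,U)$ of vertex sets, with $|J|\le n/M$ and $\Gamma[U]$ loopless of maximum degree at most $M$, such that every maximal independent set of $\Gamma$ is, for one of these pairs, the union of $J$ and a maximal independent set of $\Gamma[U]$.
\end{lemma}

\begin{proof}
Order the vertices, delete the looped ones, and let $I$ be a maximal independent set. While some vertex has degree greater than $M$, take the first such vertex $v$. If $v\in I$, add it to $J$ and delete $N[v]$; otherwise delete $v$. Let $U$ be the set that remains. Then $|J|\le n/M$, the set $J$ determines $U$, and $I\setminus J$ is a maximal independent set of $\Gamma[U]$.
\end{proof}

Let $B,S\subseteq G$ be disjoint and sum-free. The \emph{link graph} $L_S[B]$, as in~\cite{BLST}, has vertex set $B$. Distinct $x,y$ are adjacent if $S$ contains one of $x+y$, $x-y$ and $y-x$. There is a loop at $x$ if $2x\in S$ or $x\in(S+S)\cup(S-S)$. For $I\subseteq B$, the set $S\cup I$ is sum-free exactly when $I$ is independent. This gives the following.

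\begin{lemma}[\cite{BLST}]\label{lem:link}
If $I\subseteq B$ and $S\cup I$ is a maximal sum-free set, then $I$ is a maximal independent set of $L_S[B]$.
\end{lemma}

\section{Maximal independent sets in paired graphs}\label{sec:paired}

The following definition captures the relation between $x$ and $-x$ in a link graph.

\begin{definition}
A \emph{paired graph} is a loopless graph whose vertices are partitioned into \emph{cells} of size one (\emph{singles}) and size two (\emph{pairs}), so that no pair is an edge, and any two pairs are joined by $0$, $3$ or $4$ edges.
\end{definition}

The partner of a paired vertex $v$ is denoted by $v'$. An induced subgraph is again a paired graph, in which a vertex that has lost its partner is a single. Write $u\to v$ if $v$ is paired and $u$ is adjacent to $v$ but not to $v'$. Call a set of vertices \emph{twisted} if it is
\begin{itemize}
\item a triangle $\{v,x,y\}$ with $x\to v$ and $y\to v$, or with $v\to x$ and $v\to y$; or
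\item a set $\{v,x,y,y'\}$ with $v\to x\to y$ and $v\to y'$.
\end{itemize}
A \emph{hexad} consists of three pairs, any two of which are joined by exactly three edges. The main example is the prism $K_3\square K_2$, which has six maximal independent sets. Let $h(\Gamma)$ be the largest number of disjoint hexads in $\Gamma$ with no edges between them. Set $\eta:=10^{-4}$.

\begin{theorem}\label{thm:paired}
Let $\Gamma$ be a paired graph on $V$. Let $t:V\to[0,\infty)$ be such that $t(X):=\sum_{x\in X}t(x)\ge1$ for every twisted set $X$. For $X\subseteq V$ put
\[w(X):=|X|+|\{\text{cells contained in }X\}|+t(X).\]
Then $\log_\theta\mis(\Gamma)\le(1-\eta)w(V)+9\eta h(\Gamma)$.
\end{theorem}

Apart from $t$, a single has weight $2$, a pair has weight $3$, and one vertex of a pair has weight $1$. The proof is a weighted branching argument of the `measure and conquer' kind~\cite{FGK}. The term $h(\Gamma)$ plays the part of the induced triangle matching number in~\cite{KP,PP}.

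\subsection{Branches}
Let $z:=1/\theta$. Then $z^9=1/6$, and we have the following upper bounds.
\[
\begin{array}{c|cccccccccc}
i&1&2&3&4&5&6&7&8&10&11\\\hline
z^i&.8195&.6716&.5504&.4510&.3696&.3029&.2482&.2034&.1366&.1120
\end{array}
\]
In this section $I$ always denotes a maximal independent set. A \emph{branch} consists of an independent set $J$ and a set $X\supseteq N[J]$, which we say it \emph{deletes}. Its \emph{cost} is $z^{w(X)}$, and it \emph{covers} $I$ if $I\cap X=J$. In that case $I\setminus J$ is a maximal independent set of $\Gamma-X$. The condition that $I$ contains $J$ and avoids $Y$ corresponds to the branch with $X=N[J]\cup Y$. A branch of $\Gamma$ followed by a branch of $\Gamma-X$ is a branch of $\Gamma$, and the costs multiply. The cost of a family of branches is the sum of their costs.

A \emph{reduction} is a family of at most $200$ branches, of cost at most $0.999$, that covers every $I$. All families below have at most $200$ members, so we only check their cost. By concavity, the costs $c_i$ in a reduction satisfy
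\begin{equation}\label{eq:concave}
\sum_i c_i^{1-\eta}\le200^\eta\cdot0.999^{1-\eta}<1.
\end{equation}

Define a non-decreasing function $\phi$ by $\phi(0)=0$, $\phi(1)=z^2$, $\phi(2)=2z^4$ and $\phi(d)=1$ for $d\ge3$.

\begin{claim}\label{cl:hit}
Let $D_1,\dots,D_r$ be disjoint sets of singles in a paired graph. The sets $I$ meeting every $D_i$ can be covered by at most $2^r$ branches of total cost at most $\prod_i\phi(|D_i|)$, even if $t$ is ignored in computing costs.
\end{claim}

\begin{proof}
First let $r=1$. If $|D_1|=0$ there is nothing to cover, if $|D_1|=1$ its element lies in $I$, and if $|D_1|\ge3$ we use the empty branch. So let $D_1=\{x,y\}$. If $x$ or $y$ is isolated, it lies in $I$, at cost $z^2$. Otherwise consider the two cases $x\in I$, and $x\notin I$, $y\in I$. If $xy$ is an edge, they cost at most $2z^4$. Suppose it is not. If $N(x)$ consists of just one paired vertex $u$, then the second case forces $u\in I$, and so $u\notin N(y)$. The total cost is then at most $z^3+z^6$. If not, $N(x)$ has weight at least $2$ and the total is at most $z^4+z^5$. All these bounds are at most $2z^4$.

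These branches put into $J$ only paired vertices and elements of $D_1$. Thus $I$ meets what remains of each other $D_i$, and we finish by induction, as $\phi$ is non-decreasing.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:paired}}
Let $\Gamma$ be a counterexample with the fewest vertices. Passing to an induced subgraph creates no twisted set and does not increase $h$. So by~\eqref{eq:concave}, $\Gamma$ has no reduction.

Branching on whether $v\in I$, and using $z^2+z^6<0.98$ and $z+z^9<0.99$, we obtain
\begin{equation}\label{eq:vertex}
w(N[v])<6\ \text{ if $v$ is single},\qquad w(N[v])<9\ \text{ if $v$ is paired}.
\end{equation}

For a pair $\{x,x'\}$ put $C:=N(x)\cap N(x')$, $D:=N(x)\setminus C$ and $D':=N(x')\setminus C$. Call the pair \emph{balanced} if $|D|=|D'|=1$, and \emph{lopsided} if $D$ or $D'$ is empty. Let $\Pi$ be the graph on the set of pairs in which two pairs are adjacent if $\Gamma$ has an edge between them.

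\begin{claim}\label{cl:pair}
The graph $\Pi$ has maximum degree at most $2$, and adjacent pairs are joined by exactly three edges. No single is adjacent to both vertices of a pair of positive degree in $\Pi$. Every pair of degree $2$ is balanced or lopsided.
\end{claim}

\begin{proof}
Each vertex of $D\cup D'$ is single or has its partner in $C$, so it is single once $C$ is deleted. If $I$ contains $x$ but not $x'$, then it meets $D'$, and symmetrically. Let $d:=|D|$ and $d':=|D'|$. By Claim~\ref{cl:hit}, the sets $I$ meeting $\{x,x'\}$ can be covered at cost at most
\begin{equation}\label{eq:F}
z^{3+w(C)}F(d,d'),\qquad\text{where }F(d,d'):=z^{2d+2d'}+z^{2d}\phi(d')+z^{2d'}\phi(d).
\end{equation}
The other sets $I$ are covered at cost at most $z^3$.

For $d,d'\le2$ we have $F(d,d')=(1+d+d')z^{2(d+d')}$. For $d\ge3$ we have $F(d,0)\le1+z^6$, and $F(d,d')\le 3z^{10}+z^2$ if $d'\ge1$. Hence $F\le3z^4$ always, and $F\le4z^6$ unless the pair is balanced or lopsided.

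Since $z^3+3z^{10}<0.97$, we must have $w(C)<3$. A neighbouring pair contributes at least $1$ to $w(C)$, and at least $3$ if it is joined by four edges. A single in $C$ contributes at least $2$. This proves all but the last statement, which follows from $z^3+4z^{11}<0.999$.
\end{proof}

If $\{x,x'\}$ has degree $2$ in $\Pi$, we may therefore write $C=\{y_1,y_2\}$, where $y_1',y_2'\in D\cup D'$.

\begin{claim}\label{cl:triangle}
The graph $\Pi$ has no triangle.
\end{claim}

\begin{proof}
A triangle of $\Pi$ is a hexad $K$. An independent set of $\Gamma[K]$ that contains a pair equals that pair. There are only three non-edges between different pairs, and an independent triple uses all three. As no maximal independent set of $\Gamma[K]$ has size one, $\mis(\Gamma[K])\le6$.

By Claim~\ref{cl:pair}, if $x\in K$ has a neighbour outside $K$, then this neighbour is single and $D'=\emptyset$. So $x$ is adjacent to all four vertices of the other two pairs.

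We show that $I\cap K$ is maximal in $\Gamma[K]$. If not, some $x\in K\setminus I$ has no neighbour in $I\cap K$. It has a neighbour outside $K$, so $I\cap K\subseteq\{x'\}$ and $y_1'$ is not adjacent to $x'$. The latter implies that $y_1'$ has no neighbour outside $K$. Thus $y_1'$ can be added to $I$, a contradiction.

Now branch on $I\cap K$. If an edge leaves $K$, the cost is at most $5z^9+z^{11}<0.95$. Otherwise $\mis(\Gamma)\le\theta^9\mis(\Gamma-K)$, while $w(K)\ge9$ and $h(\Gamma)\ge h(\Gamma-K)+1$. Both alternatives contradict the choice of $\Gamma$.
\end{proof}

\begin{claim}\label{cl:degtwo}
The graph $\Pi$ has maximum degree at most $1$.
\end{claim}

\begin{proof}
Let $\{x,x'\}$ have degree $2$. By Claim~\ref{cl:triangle}, its two neighbouring pairs are not adjacent.

Suppose first that it is balanced, say $D=\{y_1'\}$ and $D'=\{y_2'\}$. If $I$ meets $\{x,x'\}$, then it contains $\{x,x'\}$, $\{x,y_2'\}$ or $\{x',y_1'\}$. Each of these branches deletes all three pairs. If some $y_i'$ has no neighbour outside $\{x,x'\}$, then it lies in $I$ whenever $I$ avoids $\{x,x'\}$, and the total cost is at most $z^4+3z^9<0.96$. Otherwise each $y_i'$ has a neighbour outside the three pairs, and the total is at most $z^3+z^9+2z^{10}<0.991$. So no pair of degree $2$ is balanced.

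We may thus assume that $N(x')=\{y_1,y_2\}$. By~\eqref{eq:F}, the sets $I$ meeting $\{x,x'\}$ cost at most $3z^9=1/2$. The others are maximal independent sets of $\Gamma-\{x,x'\}$ that meet $\{y_1,y_2\}$. It suffices to cover these at cost $2z^4$ in that graph, because $1/2+2z^7<0.997$.

Put $Y_i:=N(y_i)\setminus\{x,x'\}$. If $Y_i$ contained exactly one vertex of some pair, then the other vertex would be adjacent to $y_i'$ but not $y_i$. As $x'$ is adjacent to $y_i$ but not $y_i'$, the pair $\{y_i,y_i'\}$ would have degree $2$ without being lopsided. Hence each $Y_i$ is a union of cells.

If some $Y_i$ is empty, then $y_i\in I$, at cost at most $z<2z^4$. Otherwise consider the cases $y_1\in I$, and $y_1\notin I$, $y_2\in I$. If one of the sets, say $Y_1$, has weight at least $3$, each case costs at most $z^4$. If not, then $Y_i=\{u_i\}$ for singles $u_1,u_2$. The second case now forces $u_1\in I$, and so $u_1\ne u_2$. The total cost is at most $z^3+z^6<2z^4$.
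\end{proof}

\begin{claim}\label{cl:path}
The graph $\Pi$ has no edges.
\end{claim}

\begin{proof}
An edge of $\Pi$ gives an induced path $x_1x_2x_3x_4$ with pairs $\{x_1,x_3\}$ and $\{x_2,x_4\}$. Let $N_i$ be the set of neighbours of $x_i$ off the path. By Claims~\ref{cl:pair} and~\ref{cl:degtwo}, these sets consist of singles, and $N_1\cap N_3=N_2\cap N_4=\emptyset$.

Suppose that $v\in N_i\cap N_{i+1}$. The triangle $\{v,x_i,x_{i+1}\}$ is twisted, so has weight at least $5$. By~\eqref{eq:vertex} it equals $N[v]$, and so $I$ contains one of its vertices. One of these is $x_2$ or $x_3$, whose closed neighbourhood has weight at least $7$. This gives a reduction, as $2z^5+z^7<0.99$. Thus the sets $N_i$ are pairwise disjoint, except possibly for $N_1$ and $N_4$. By~\eqref{eq:vertex}, $j:=|N_1\cap N_4|\le3$.

Put $\sigma_0:=3.2$ and $\sigma_i:=z^2(\sigma_{i-1}+2)$, so that $\sigma_1,\sigma_2,\sigma_3<3.9$. We prove the following by induction on $j$. In any paired graph with such a path and such sets $N_i$, all $I$ can be covered by branches that delete the path and have total cost at most $z^6\sigma_j$ when $t$ is ignored. Write $\alpha_i:=z^{2|N_i|}$ and $\beta_i:=\phi(|N_i|)$.

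For $j=0$, branch on the intersection $J$ of $I$ with the path. Whenever $x_i\notin N[J]$, the set $I$ meets $N_i$. By Claim~\ref{cl:hit} the cost is at most $z^6$ times
\[
\alpha_2(\alpha_4+\beta_4)+\alpha_3(\alpha_1+\beta_1)+(\alpha_1+\beta_1\beta_2)(\alpha_4+\beta_4\beta_3).
\]
The three terms correspond to $x_2\in J$, $x_3\in J$ and $J\subseteq\{x_1,x_4\}$. The expression equals $u_1v_2+u_2v_1+u_3v_3$, where
\[
\mathbf u:=(\alpha_2,\ \alpha_1+\beta_1,\ \alpha_1+\beta_1\beta_2),\qquad
\mathbf v:=(\alpha_3,\ \alpha_4+\beta_4,\ \alpha_4+\beta_4\beta_3).
\]
The vector $\mathbf u$ is bounded coordinatewise as in the table below, and symmetrically for $\mathbf v$. The last four columns bound the expression when $\mathbf v$ is of each of the four kinds.
\[
\begin{array}{l|l|cccc}
N_2=N_1=\emptyset&(1,1,1)&3&3.04&3.17&3.18\\
N_2=\emptyset\ne N_1&(1,1.36,0.68)&3.04&3.19&3.06&2.92\\
|N_2|=1&(0.68,1.36,1.13)&3.17&3.06&3.13&3.09\\
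|N_2|\ge2&(0.46,1.36,1.36)&3.18&2.92&3.09&3.11
\end{array}
\]
All these values are less than $\sigma_0$.

For $j\ge1$, choose $v\in N_1\cap N_4$. The case $v\notin I$ costs at most $z^8\sigma_{j-1}$ by induction. If $v\in I$, then $I$ meets the path in $\{x_2\}$, $\{x_3\}$ or $\emptyset$. This costs at most $z^8(\alpha_2+\alpha_3+\beta_2\beta_3)\le2z^8$, which completes the induction. We have used at most $8\cdot16+6j\le146$ branches.

Return to $\Gamma$. If $j=0$ we have a reduction, since $3.2z^6<0.97$. If $j\ge1$, every branch deletes the set $\{v,x_1,x_2,x_4\}$, which is twisted because $v\to x_1\to x_2$ and $v\to x_4=x_2'$. Taking $t$ into account, the cost is at most $3.9z^7<0.97$, and again we have a reduction.
\end{proof}

The paired vertices now form an independent set. Define an additive weight by $w^*(v):=3/2+t(v)$ if $v$ is paired in $\Gamma$, and $w^*(v):=2+t(v)$ otherwise. Then $w^*(V)=w(V)$, and every edge has weight at least $7/2$. If a triangle contains a paired vertex $x$, then by~\eqref{eq:vertex} neither of its two singles is adjacent to $x'$, so it is twisted. Thus every triangle has weight at least $6$.

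Compute costs with $w^*$ in place of $w$. Every non-empty induced subgraph of $\Gamma$ then has a reduction, as follows.
\begin{itemize}
\item An isolated vertex lies in $I$, at cost at most $z^{3/2}$.
\item If $v$ has degree $1$, then $I$ contains $v$ or its neighbour. This costs at most $2z^{7/2}<0.997$.
\item If $v$ has degree at least $3$, branch on whether $v\in I$. This costs at most $z^2+z^{13/2}$ or $z^{3/2}+z^{15/2}$, according as $v$ is single or paired in $\Gamma$. Both are less than $0.97$.
\item Otherwise the subgraph is a union of cycles. A triangle costs at most $3z^6<0.91$. On a longer cycle, take consecutive vertices $v_1,v_2,v_3$ and the cases $v_1\in I$; $v_2\in I$; and $v_3\in I$, $v_1\notin I$. These delete three, three and four consecutive vertices, so cost at most $2z^5+z^7<0.99$.
\end{itemize}
Induction and~\eqref{eq:concave} give $\log_\theta\mis(\Gamma)\le(1-\eta)w^*(V)$. This contradiction proves Theorem~\ref{thm:paired}.\qed

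\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

\subsection{Link graphs as paired graphs}
Let $S$ and $U$ be disjoint sum-free sets such that $L_S[U]$ has no loops. We take as cells the non-empty sets $U\cap\{x,-x\}$. No pair is an edge, since $0\notin S$ and neither of its vertices is looped. If two pairs are joined by an edge, we can name them $\{x,-x\}$ and $\{y,-y\}$ so that $x+y\in S$. Then $\{x,y\}$, $\{x,-y\}$ and $\{-x,y\}$ are all edges. So $L_S[U]$ is a paired graph.

It remains to pay for the twisted sets. The idea is that they can be numerous only if $U$ misses many elements of a larger sum-free set. For a non-empty $P\subseteq G$, let $\rho$ be the distribution of the difference of two independent uniform elements of $P$, and put
\[f_{U,P}(x):=\sum_{g\in G}\rho(g)1_U(x+g).\]
Call $B\subseteq G$ a \emph{hull} of $U$ if $|U\setminus B|=o(n)$ and $\sum_{x\notin B}f_{U,P}(x)=o(n)$ for some $P$ with $|P|\ge n/M$. In all our applications these error terms are uniform in $U$.

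\begin{lemma}\label{lem:hullbound}
Suppose that $\Gamma=L_S[U]$ is loopless with maximum degree at most $M$, and that $B$ is a hull of $U$. Then
\[\log_\theta\mis(\Gamma)\le(1-\eta)\nu(B)+9\eta h(\Gamma)+o(n)\le\nu(B)+o(n).\]
\end{lemma}

\begin{proof}
Write $f:=f_{U,P}$. Say that $s\in S$ \emph{labels} an edge $xy$ if $s\in\{x+y,x-y,y-x\}$. We first show that every twisted set contains a vertex $v$ and three edges, with labels $s_1,s_2,s_3$, such that
\begin{equation}\label{eq:twist}
2v=\pm s_1\pm s_2\pm s_3.
\end{equation}
If $u\to v$, then $v-u\in S$, because either of the other two possible labels would make $u$ adjacent to $-v$. In a twisted triangle $\{v,x,y\}$, it follows that $\pm(x-y)\in S-S$. As $S$ is sum-free, the edge $xy$ is labelled by $x+y$, and $2v=(v-x)+(v-y)+(x+y)$. For a twisted set of the second kind, $-2v=(x-v)+(y-x)+(-y-v)$. This proves~\eqref{eq:twist}.

Call $s\in S$ \emph{popular} if at least $n/M^2$ ordered pairs $(x,y)\in U^2$ satisfy $x+y=s$ or $x-y=s$. Each such pair is an edge, so at most $2M^3$ elements are popular. Let $E$ be the set of $v$ satisfying~\eqref{eq:twist} for some popular $s_1,s_2,s_3$. Then $|E|\le a_2(4M^3)^3=o(n)$.

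Suppose that $x\pm y=s$ is not popular. Then $(x+g)\pm(y\mp g)=s$ for every $g$, so there are fewer than $n/M^2$ elements $g$ for which both $x+g$ and $y\mp g$ lie in $U$. Since $\rho$ is symmetric and bounded by $M/n$, we obtain $f(x)+f(y)\le1+1/M$. Therefore
\[t(x):=1-f(x)+1/M+1_E(x)\]
satisfies the hypothesis of Theorem~\ref{thm:paired}. As $\sum_{x\in G}f(x)=|U|$,
\[t(U)=\sum_{x\notin U}f(x)+o(n)\le|B\setminus U|+o(n).\]
There are at most $(|U\cup(-U)|+a_2)/2$ cells. Hence
\[w(U)\le\nu(U\cap B)+|B\setminus U|+o(n)\le\nu(B)+o(n).\]
Now apply Theorem~\ref{thm:paired}, noting that $9h(\Gamma)\le w(U)$.
\end{proof}

Sum-free hulls are found by Fourier smoothing, in the manner of~\cite{Green,GR}.

\begin{lemma}\label{lem:hull}
Every sum-free set $U\subseteq G$ has a sum-free hull.
\end{lemma}

\begin{proof}
Let $\delta\to0$ so slowly that $\lceil2\pi/\delta\rceil^{1/\delta^2}\le M$, and let $\eps:=\delta^{1/4}$. For a character $\chi$, write $\widehat u(\chi):=\frac1n\sum_xu(x)\overline{\chi(x)}$. By Parseval's identity, at most $1/\delta^2$ characters satisfy $|\widehat{1_U}(\chi)|\ge\delta$. By the pigeonhole principle, there is a set $P$ with $|P|\ge n/M$ on which each of them varies by at most $\delta$.

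Let $f:=f_{U,P}$. Then $\widehat f=\lambda\widehat{1_U}$, where $\lambda(\chi):=\big|\frac1{|P|}\sum_{g\in P}\chi(g)\big|^2\in[0,1]$, and $\lambda(\chi)\ge1-\delta$ whenever $|\widehat{1_U}(\chi)|\ge\delta$. Since $U$ has no Schur triples,
\[
\frac1{n^2}\sum_{x,y}f(x)f(y)f(x+y)=\sum_\chi(\lambda(\chi)^3-1)\widehat{1_U}(\chi)|\widehat{1_U}(\chi)|^2\le3\delta.
\]
So $B_0:=\{x:f(x)\ge\eps\}$ has at most $3\eps n^2$ Schur triples. Lemma~\ref{lem:removal} gives a sum-free $B\subseteq B_0$ with $|B_0\setminus B|=o(n)$, and then $\sum_{x\notin B}f(x)=o(n)$. Finally, $Y:=U\setminus B_0$ satisfies
\[
\eps|Y|\ge\sum_{x\in Y}f(x)\ge\sum_{x\in Y}f_{Y,P}(x)=n\sum_\chi\lambda(\chi)|\widehat{1_Y}(\chi)|^2\ge\frac{|Y|^2}{n}.
\]
Thus $|Y|\le\eps n$, and so $|U\setminus B|=o(n)$.
\end{proof}

\subsection{Counting maximal sum-free sets}

\begin{proposition}\label{prop:periodic}
Let $r\ge2$, possibly depending on $G$. All but at most $6^{(1+1/r)n/18+o(n)}$ maximal sum-free sets $A\subseteq G$ satisfy $|A\setminus B|=o(n)$ for some $q$-periodic sum-free set $B$ with $2\le q<r$.
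\end{proposition}

\begin{proof}
By Lemma~\ref{lem:removal}, each set in the family of Lemma~\ref{lem:containers} splits into a sum-free set $B_1$ and a remainder of size $o(n)$. Given $A$, choose such a set containing it, and let $S:=A\setminus B_1$. By Lemmas~\ref{lem:link} and~\ref{lem:KW}, we have $A=S\cup J\cup I$, where $I$ is a maximal independent set of a loopless graph $L_S[U]$ of maximum degree at most $M$. Here $|S\cup J|=o(n)$, and there are $2^{o(n)}$ possible triples $(S,J,U)$.

Fix a triple and a sum-free hull $B_2$ of $U$. If $\nu(B_2)\le(1+1/r)n/2$, then by Lemma~\ref{lem:hullbound} the triple yields at most $6^{(1+1/r)n/18+o(n)}$ sets $A$. Otherwise Lemma~\ref{lem:kneser} places $B_2$ in a $q$-periodic sum-free set $B$ with $2\le q<r$. Every $A$ arising from the triple then has $|A\setminus B|=o(n)$.
\end{proof}

Taking $r=p$ proves the upper bound in Theorem~\ref{thm:general}, as no subgroup has index strictly between $1$ and $p$. For the lower bound we use~\cite[Lemma 5.1]{HT}, which extends the construction in~\cite{BLST2}. It states that if $G=\Z_m\times K$ with $m\ge9$, then
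\[\fm(G)\ge(2/3)^{1+n/m}\,6^{(1/18-4/(9m))n}.\]
We can take $m\ge p$, so this is $6^{n/18-o(n)}$ when $p\to\infty$. This proves Theorem~\ref{thm:general}.\qed

\section{Proofs of Theorems~\ref{thm:three} and~\ref{thm:eight}}\label{sec:sharp}

\subsection{Link graphs on periodic sets}
Fix a prime $q=3\ell-1$, and let $Q:=\{\ell,\dots,2\ell-1\}\subseteq\Z_q$. This set is sum-free and $Q=-Q$. Call $(B,S)$ \emph{prismatic} if $B=\psi^{-1}(Q)$ for a surjective homomorphism $\psi:G\to\Z_q$, and one of the following holds:
\begin{enumerate}[label=(P\arabic*)]
\item $S=\{s\}$, where $s$ has order $3$;
\item $3\mid\ell$ and $S=\{s,-2s\}$, where $\psi(s)=\ell/3$.
\end{enumerate}
In both cases $S$ is sum-free and disjoint from $B$; note that $q\ge17$ in (P2).

\begin{claim}\label{cl:prismcount}
In case \textup{(P1)}, $\mis(L_S[B])=(2/3)^{i/2}6^{|B|/6}$, where $i$ is the number of involutions in $B$. In case \textup{(P2)}, $\mis(L_S[B])=\frac13\cdot6^{|B|/6}$.
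\end{claim}

\begin{proof}
In both cases each $x\in B$ has a unique successor in $(x+S)\cap B$. The successor map splits $B$ into triangles $T_y:=\{y-s,y,y+s\}$; in (P2) we take $\psi(y)$ in the middle third of $Q$. Moreover $x+x^*\in S$ if and only if $x^*$ is the successor of $-x$. So if $T_y\ne T_{-y}$, then $T_y\cup T_{-y}$ is a component which, loops aside, is a prism.

In (P1), the triangles with $T_y=T_{-y}$ are those containing an involution, and each contains just one. Such a triangle is a component with one loop, so it has two maximal independent sets. There are no other loops. This gives $2^i6^{(|B|-3i)/6}$.

In (P2), $T_y\neq T_{-y}$ for all $y$, since $\psi(y)\ne\psi(-y)$. The looped vertices are $3s$, $-3s$ and $-4s$, which all lie in $T_{4s}\cup T_{-4s}$. Deleting them leaves the edge $\{4s,5s\}$ and the isolated vertex $-5s$. This component therefore contributes a factor $2$ instead of $6$.
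\end{proof}

\begin{claim}\label{cl:prismstab}
There is $c=c(q)>0$ such that the following holds for large $n$. If $B$ is a $q$-periodic sum-free set, $S\subseteq G\setminus B$ is sum-free and $(B,S)$ is not prismatic, then $\mis(L_S[B])\le2^{-cn}6^{\ell n/(6q)}$.
\end{claim}

\begin{proof}
We may assume $B\neq\emptyset$. Write $B=\psi^{-1}(\overline B)$ with $\psi:G\to\Z_q$ surjective. Lemma~\ref{lem:kneser}, applied in $\Z_q$, gives $\nu(\overline B)\le3\ell/2$. So $|\overline B|\le\ell$ and $\nu(B)\le3\ell n/(2q)$.

By Lemma~\ref{lem:KW} it suffices to bound $\mis(\Gamma)$, where $\Gamma=L_S[U]$ is loopless of maximum degree at most $M$ and $U\subseteq B$. Taking $P=\ker\psi$ shows that $B$ is a hull of $U$. Let $W$ be the union of $h(\Gamma)$ disjoint hexads with no edges between them. By Lemma~\ref{lem:hullbound},
\[\log_\theta\mis(\Gamma)\le\frac{3\ell n}{2q}-\frac{3\eta}2\left(\frac{\ell n}q-|W|\right)+o(n).\]
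So we are done unless $|W|>\ell n/q-\gamma n$, where $\gamma:=1/(20q^2)$. We show that this inequality forces $(B,S)$ to be prismatic.

First, it gives $|\overline B|=\ell$ and $|B\setminus W|<\gamma n$. Thus $|\overline B-\overline B|\le q-\ell=2\ell-1$. If $q>2$, Vosper's theorem lets us rescale $\psi$ so that $\overline B$ is an interval. As $\overline B$ avoids its own difference set, $\overline B=Q$. This also holds if $q=2$.

For $s\in S$, regard $\psi(s)$ as an integer of absolute value less than $\ell$. Then
\[Q_s:=\{i\in Q:i+\psi(s)\in Q\}\]
is a non-empty initial or final segment of $Q$; it makes no difference whether the sum is taken in $\Z$ or in $\Z_q$. So at least $n/q-2\gamma n\ge n/(2q)$ elements $x$ have $x,x+s\in W$. Since $\Gamma[W]$ has maximum degree at most $4$, we get $|S|\le8q$.

Let $i\in Q$. Since $(8q+1)\gamma n+O(a_2)<n/q$, we can choose $x\in W\cap\psi^{-1}(i)$ such that $(x+S)\cap B\subseteq W$ and $2x$ is not a sum of two or three elements of $\pm S:=S\cup(-S)$. Write the hexad containing $x$ as $\{\pm x,\pm y,\pm u\}$, with signs chosen so that $y-x,\,x-u\in\pm S$. The choice of $x$ rules out $y+u\in\pm S$, so $u-y\in\pm S$.

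The differences $y-x$, $u-y$ and $x-u$ add up to zero. If two of them were in $S$ and the third in $-S$, or the other way round, then $S$ would not be sum-free. After swapping $y$ and $u$ if necessary, all three therefore lie in $S\setminus(-S)$. If $s\in S$ and $x+s\in B$, then $x+s\in\{\pm y,\pm u\}$. The choice of $x$ excludes $-y$ and $-u$, and $u-x\notin S$. So $s=y-x$.

We have shown that the segments $Q_s$, $s\in S$, partition $Q$. Hence $|S|\le2$. If $S=\{s\}$, then the three differences all equal $s$, so $3s=0$ and (P1) holds. Otherwise $S=\{s,s^*\}$, where $\psi(s),\psi(s^*)\ne0$ and $|\psi(s)-\psi(s^*)|=\ell$. As $q\ne3$, the three differences are not all equal, so without loss of generality $2s+s^*=0$. Following the triangle $xyu$ within $Q$ shows that $2\psi(s)+\psi(s^*)=0$ in $\Z$. Thus $\psi(s)=\pm\ell/3$, and (P2) holds for $\psi$ or $-\psi$.
\end{proof}

Next we treat cosets of subgroups of index $3$. The two exceptional cases below are the constructions of~\cite{LS} and~\cite{BLST2} respectively.

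\begin{claim}\label{cl:three}
Let $n$ be odd and large, let $\psi:G\to\Z_3$ be a surjective homomorphism, and let $B:=\psi^{-1}(1)$. Let $S\subseteq G\setminus B$ be sum-free with $|S|=o(n)$.
\begin{enumerate}[label=(\roman*)]
\item If $S=\{s\}$, where $\psi(s)=0$ and $s$ has order $3$, then $\mis(L_S[B])=3^{n/9}$.
\item If $S=\{s\}$ and $\psi(s)=2$, then $\mis(L_S[B])$ is $2^{n/6-1/2}$ if $3s=0$, and $2^{n/6-3/2}$ otherwise.
\item In all other cases $\mis(L_S[B])\le2^{n/6-cn}$, for an absolute constant $c>0$.
\end{enumerate}
\end{claim}

\begin{proof}
In (i) the graph is a disjoint union of triangles. In (ii) it consists of the looped vertex $s/2$ and the matching $x\mapsto s-x$ on the other vertices, together with a loop at $2s$. The two loops coincide exactly when $3s=0$.

For (iii), let $\Gamma$ be $L_S[B]$ with its loops erased; it suffices to bound $\mis(\Gamma)$. Put $m:=n/3$, $S_0:=(S\cup(-S))\cap\ker\psi$, $S_2:=S\cap\psi^{-1}(2)$ and $d:=|S_0|+|S_2|$. A vertex $x$ is joined to $x+S_0$ by \emph{difference edges}, and to $(S_2-x)\setminus\{x\}$ by \emph{sum edges}. So all degrees are at most $d$. As doubling is injective, they add up to at least $dm-|S_2|(|S_0|+1)=(1-o(1))dm$. If $d\ge4$, Lemma~\ref{lem:edges} gives $\mis(\Gamma)\le2^{(0.49+o(1))m}$.

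Note that $|S_0|$ is even. The case $d=0$ is trivial and $d=1$ is (ii), so let $d\in\{2,3\}$. Suppose that $S_0=\{s,-s\}$ with $3s=0$. Since $S$ cannot contain both $s$ and $-s$, the case $d=2$ is (i). If $d=3$, then $\Gamma$ is a disjoint union of prisms and one triangle, and $\mis(\Gamma)=O(6^{m/6})$.

In the remaining cases no triangle has three difference edges. A triangle with two sum edges and one difference edge would need $d\ge4$. In any other triangle, twice each vertex is a signed sum of three elements of $S$. So deleting $O(1)$ vertices makes $\Gamma$ triangle-free, and changes $\mis(\Gamma)$ by a bounded factor. All but $O(1)$ vertices have degree $d$. An induced matching on $m'$ vertices therefore satisfies $(d-1)m'\le d(m-m')+O(1)$, whence $m'\le2m/3+O(1)$. Now apply Lemma~\ref{lem:KP}.
\end{proof}

\subsection{Upper bound}
In each case of the two theorems, define a number $R$, a cut-off $r$ and a family $\mathcal P$ of \emph{principal} pairs $(B,S)$ as follows.
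\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|l}
Case&$R$&$r$&Principal pairs\\\hline
Theorem~\ref{thm:three}(a)&$3^{n/9}$&$7$&$q=3$, Claim~\ref{cl:three}(i)\\
Theorem~\ref{thm:three}(b)&$6^{n/15}$&$7$&$q=5$, (P1)\\
Theorem~\ref{thm:three}(c)&$2^{n/6}$&$7$&$q=3$, Claim~\ref{cl:three}(ii)\\
Theorem~\ref{thm:three}(d)&$6^{n/12}$&$3$&$q=2$, (P1)\\
Theorem~\ref{thm:eight}&$6^{(p+1)n/(18p)}$&$p+1$&$q=p$, (P2)
\end{tabular}
\end{center}
Call a quantity \emph{negligible} if it is $O(2^{-cn}R)$ for a fixed $c>0$, and put
\[\Sigma:=\sum_{(B,S)\in\mathcal P}\mis(L_S[B]).\]
We will use that $6^{4/63}<2^{1/6}<6^{1/15}<3^{1/9}$. In particular, $6^{(1+1/r)n/18+o(n)}$ is negligible in every case.

\begin{claim}\label{cl:negl}
Let $B$ be a $q$-periodic sum-free set with $2\le q<r$, and let $S\subseteq G\setminus B$ be sum-free with $|S|=o(n)$. If $(B,S)\notin\mathcal P$, then $\mis(L_S[B])$ is negligible.
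\end{claim}

\begin{proof}
In Theorem~\ref{thm:three}(d) we have $q=2$, and in Theorem~\ref{thm:eight} we have $q=p$. In both cases all prismatic pairs are principal, so Claim~\ref{cl:prismstab} applies. In Theorem~\ref{thm:three}(a)--(c) we have $q\in\{3,5\}$. For $q=3$ use Claim~\ref{cl:three}, noting that (i) can occur only if $9\mid n$. For $q=5$, which cannot occur in (c), use Claims~\ref{cl:prismcount} and~\ref{cl:prismstab}.
\end{proof}

By Proposition~\ref{prop:periodic}, all but a negligible number of maximal sum-free sets $A$ admit a set $B$ such that $B$ and $S:=A\setminus B$ are as in the first sentence of Claim~\ref{cl:negl}. There are $O(n)$ choices of $B$ and $2^{o(n)}$ choices of $S$. By Lemma~\ref{lem:link} and Claim~\ref{cl:negl}, $\fm(G)$ is at most $\Sigma$ plus a negligible term.

\subsection{Lower bound}
Here we follow the scheme of~\cite{HT}. Say that $(B,S)\in\mathcal P$ \emph{generates} the sum-free sets $S\cup I$, where $I$ is a maximal independent set of $L_S[B]$.

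\begin{claim}\label{cl:maximal}
A principal pair generates only a negligible number of sets that are not maximal sum-free.
\end{claim}

\begin{proof}
Suppose that $S\cup I$ stays sum-free when a new element $g$ is added. Then $g\notin B$, and $I$ is a maximal independent set of $L_{S\cup\{g\}}[B]$. In each case all principal pairs have the same value of $|S|$, so $(B,S\cup\{g\})\notin\mathcal P$. Apply Claim~\ref{cl:negl} and sum over $g$.
\end{proof}

\begin{claim}\label{cl:overlap}
Two distinct principal pairs $(B,S)$ and $(B^*,S^*)$ generate only a negligible number of maximal sum-free sets in common.
\end{claim}

\begin{proof}
Let $A$ be such a set. Then $S=A\setminus B$ and $S^*=A\setminus B^*$, so $B\ne B^*$. By Lemma~\ref{lem:link}, there are at most $\mis(L_{S\cup S^*}[B\cap B^*])$ choices of $A$. If the homomorphisms defining $B$ and $B^*$ have different kernels, then $|B\cap B^*|=|B|^2/n\le|B|/2$. Now~\eqref{eq:MM} gives the bound $3^{|B|/6}$, which is negligible as $R\ge6^{|B|/6}$. Suppose the kernels agree. If $q=3$, then $B\cap B^*=\emptyset$. Otherwise $B\cap B^*$ is a union of fewer than $\ell$ cosets of the kernel, and Claim~\ref{cl:prismstab} applies.
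\end{proof}

Since $|\mathcal P|\le n^2$, these two claims and the upper bound show that $|\fm(G)-\Sigma|$ is negligible. It remains to evaluate $\Sigma$, using Claims~\ref{cl:prismcount} and~\ref{cl:three}. Recall that there are $a_q-1$ surjective homomorphisms $G\to\Z_q$.

\smallskip
\emph{Theorem~\ref{thm:three}(a).} Each of the $b_3-1$ elements of order $3$ in $3G$ lies in the kernel of all $a_3-1$ surjections. Each of the other $a_3-b_3$ elements of order $3$ lies in the kernel of $a_3/3-1$ of them. Every principal pair contributes $3^{n/9}$.

\emph{Theorem~\ref{thm:three}(b).} There are $(a_5-1)/2$ sets $B$ and two elements of order $3$. Every principal pair contributes $6^{n/15}$.

\emph{Theorem~\ref{thm:three}(c).} There are two sets $B$. For each there are $n/3$ choices of $s$, exactly one of which has order $3$. So $\Sigma=2(n/3+1)2^{n/6-3/2}$.

\emph{Theorem~\ref{thm:three}(d).} There are $a_3-1$ choices of $s$. The surjections onto $\Z_2$ that vanish on all involutions correspond to surjections $2G\to\Z_2$, so there are $b_2-1$ of them. For each of the other $a_2-b_2$ surjections, $B$ contains $a_2/2$ involutions.

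\emph{Theorem~\ref{thm:eight}.} The only $d\in\Z_p$ with $|Q\cap(Q+d)|=\ell-1$ are $\pm1$, so $B$ determines $\psi$ up to sign. The set $S$ determines $s$, and the condition $\psi(s)=\ell/3$ then fixes the sign. Hence $|\mathcal P|=(a_p-1)n/p$, and every principal pair contributes $R/3$.

\smallskip
In each case we obtain the stated formula. This proves Theorems~\ref{thm:three} and~\ref{thm:eight}.\qed

\section{Concluding remarks and open problems}\label{sec:conc}

\subsection{Other groups}
Hassler and Treglown~\cite{HT2} conjecture that $\fm(\Z_5^k)=3^{n/10+o(n)}$. We do not prove this. As $\Z_5^k$ has no prismatic pairs, Proposition~\ref{prop:periodic} and Claim~\ref{cl:prismstab} give $\fm(\Z_5^k)\le2^{-cn}6^{n/15}$ for some $c>0$ and all large $k$. For comparison, $3^{1/10}\approx1.116$ and $6^{1/15}\approx1.127$. Our arguments need $a_2=o(n)$, so they do not apply to groups $\Z_2^k\times K$ with $K$ fixed.

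For groups of prime order we have determined the exponent only. The formula in Theorem~\ref{thm:eight} suggests the following question.

\begin{question}
Is $\fm(\Z_p)=\Theta(p\cdot6^{p/18})$ for primes $p$?
\end{question}

\subsection{Groups of exponent 13 and 19}
Proposition 5.3 of~\cite{HT} states that $\fm(G)\ge2^{\mu(G)/2-2}$ for groups of exponent $7$, $13$ or $19$. For exponent $13$, combining it with Theorem~\ref{thm:general} gives
\[2^{0.1538n}\le\fm(\Z_{13}^k)\le2^{0.1547n}\]
for large $k$. For exponent $19$, however, the stated bound $2^{3n/19-2}$ exceeds our upper bound $6^{10n/171+o(n)}$, so that case needs correcting.

The construction in question takes $B=\psi^{-1}(\{1,3,12,14,16,18\})$ and $S=\{s\}$ with $\psi(s)=6$. The count in~\cite{HT} omits the edges $\{y,s-y\}$ inside $\psi^{-1}(3)$. With these edges, $\psi^{-1}(\{3,16\})$ splits into paths on four vertices, apart from $O(1)$ vertices. The construction therefore yields $\Theta(2^{2n/19}3^{n/38})$ sets. This is consistent with Theorem~\ref{thm:general}, and for large $n$ it still exceeds the bound $2^{n/7}$ sought in~\cite{HT}.

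\end{document}
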